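\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ap}{\mathcal{A}_{+}}
\newcommand{\Op}{\Omega_{a}^{+}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The exact range of uniqueness in a quasilinear indefinite problem
\thanks{2020 \textit{Mathematics Subject Classification}. 35A02, 35J25, 35J92.}
\thanks{\textit{Key words and phrases}. $p$-Laplacian, indefinite weight, ground state, hidden convexity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
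$$
-\Delta_{p}u=\lambda u^{p-1}+a(x)u^{q-1},\qquad 1<q<p,
$$
in a smooth bounded domain, with a Dirichlet or Neumann condition and a continuous sign-changing weight $a$. Kaufmann, Ramos Quoirin and Umezu proved that for $\lambda\le 0$ at most one solution is positive on $\{a>0\}$. We show that this property holds for all weights \textit{if and only if} $\lambda\le\kappa\lambda_1$, where $\lambda_1$ is the first eigenvalue and $\kappa=\kappa(p,q)$ is explicit. We have $\kappa=1$ if $p\le2$ and $q\ge p(3-p)/2$, $\kappa=0$ if $p>2$, and $0<\kappa<1$ otherwise. For $p>2$ and any $\lambda>0$ we obtain a smooth weight with two nonnegative ground states. For $p=2$, in contrast, the ground state is unique for all $\lambda$ below the critical value $\lambda^*$, which may exceed $\lambda_1$. For any $p$ and any fixed weight, it is unique for all but countably many $\lambda<\lambda^*$.
\end{abstract}

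\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain with smooth boundary, let $1<q<p$, and let $a\in C(\overline\Omega)$ take both signs. The subject of this paper is uniqueness for
$$
\left\{
\begin{array}{lll}
-\Delta_{p}u=\lambda u^{p-1}+a(x)u^{q-1} & \mathrm{in} & \Omega,\\
u\geq0 & \mathrm{in} & \Omega,\\
\mathbf{B}u=0 & \mathrm{on} & \partial\Omega.
\end{array}
\right.\leqno{(P_{\lambda})}
$$
Either $\mathbf Bu=u$ and $X=W_0^{1,p}(\Omega)$, or $\mathbf Bu=\partial_\nu u$ and $X=W^{1,p}(\Omega)$. A \textit{solution} is a nonnegative critical point in $X$ of
\[
I_\lambda(u):=\frac1pE_\lambda(u)-\frac1q\io a|u|^q,\qquad\text{where}\quad
E_\lambda(u):=\io\left(|\nabla u|^p-\lambda|u|^p\right),
\]
and a \textit{ground state} is a solution of least energy. Solutions belong to $C^{1}(\overline\Omega)$, see \cite{L}. We write $\lambda_1$ for the first eigenvalue of $-\Delta_p$ in $X$ and $\phi_1>0$ for a corresponding eigenfunction. This eigenvalue is simple. It is positive in the Dirichlet case and zero in the Neumann case. We also set
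\begin{gather*}
\Op:=\{x\in\Omega:a(x)>0\},\qquad \Ap:=\Big\{u\in X:\io a|u|^q>0\Big\},\\
\lambda^*=\lambda^*(a):=\inf\Big\{\io|\nabla u|^p:u\in X,\ \io|u|^p=1,\ \io a|u|^q\ge0\Big\}.
\end{gather*}
Then $\lambda^*\ge\lambda_1$, and $\lambda^*>\lambda_1$ exactly when $\io a\phi_1^q<0$.

A nontrivial solution can vanish on whole components of $\Op$, so the natural class for uniqueness consists of the solutions that are positive in $\Op$. Kaufmann, Ramos Quoirin and Umezu \cite[Theorem 1.1]{KRU} proved that for $\lambda<0$ this class has exactly one element, which is the only nonnegative global minimizer of $I_\lambda$. They had treated $\lambda=0$ in \cite{KRU0}, assuming $\io a<0$ in the Neumann case. They also showed that the class has at least two elements if $\lambda_1<\lambda<\lambda^*$ \cite[Theorem 1.4]{KRU}, and left open whether the ground state is unique for $0<\lambda<\lambda^*$ \cite[Remark 3.3]{KRU}. Later, Bobkov and Tanaka \cite{BT} found that uniqueness can be lost slightly below $\lambda_1$ when $p>2q$. For $p\ne2$ we know of no uniqueness theorem with $\lambda>0$ and $a$ sign-changing.

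We determine the exact range of uniqueness for all $p$, $q$ and $\Omega$. It is $\lambda\le\kappa\lambda_1$, where
\begin{equation}\label{kappa}
\kappa:=
\begin{cases}
1 & \text{if } p\le2 \text{ and } q\ge\frac{p(3-p)}2,\\[2mm]
\dfrac{p(q-1)}{(2-p)(p-q)}\left(\dfrac{p(2-p)}{p^2-4(p-q)}\right)^{p-1} & \text{if } p<2 \text{ and } q<\frac{p(3-p)}2,\\[4mm]
0 & \text{if } p>2.
\end{cases}
\end{equation}
In the second case $0<\kappa<1$, see Lemma \ref{lk}.

\subsection{Uniqueness for $\lambda\le\kappa\lambda_1$}

\begin{theorem}\label{t1}
Let $p\le2$ and $\lambda\le\kappa\lambda_1$. If $\lambda=\lambda_1$, assume also that $\io a\phi_1^q<0$. Then the ground state $U_+=U_+(\lambda)$ of $(P_\lambda)$ exists and is unique. Moreover:
\begin{enumerate}
\item $U_+$ minimizes $I_\lambda$ over $X$, and no other nonnegative function does.
\item A solution of $(P_\lambda)$ is positive in $\Op$ if and only if it equals $U_+$.
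\item On this range of $\lambda$, the map $\lambda\mapsto U_+(\lambda)\in X$ is continuous and increasing.
\end{enumerate}
In the excluded case, where $\lambda=\kappa\lambda_1=\lambda_1$ and $\io a\phi_1^q\ge0$, no solution is positive in $\Op$.
\end{theorem}

\begin{corollary}\label{c1}
Let $p\le 2$ and $\lambda\le\kappa\lambda_1$. Then at most one solution of $(P_\lambda)$ is positive in $\Omega$. If $\Op$ is connected, at most one solution is nontrivial.
\end{corollary}

\begin{remark}\strut
\begin{enumerate}
\item For the Dirichlet problem, Theorem \ref{t1} adds the interval $(0,\kappa\lambda_1]$ to the range of \cite{KRU0,KRU}, and this interval is nonempty for all $1<q<p\le2$. Since $p(3-p)/2\le9/8$, it is the whole of $(0,\lambda_1]$ whenever $9/8\le q<p\le 2$.
\item For $\io a\phi_1^q>0$, nonexistence at $\lambda_1$ is proved in \cite{BT} for the Dirichlet problem, under an algebraic condition on $p$ and $q$.
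\end{enumerate}
\end{remark}

Uniqueness for positive weights is classical \cite{BO,DS}. For sign-changing weights and $p=2$, see \cite{A,BPT1,BPT2,DSu}. The proof in \cite{KRU} uses the \textit{hidden convexity} of $|\nabla u|^p$ along the curves
\begin{equation}\label{sigma}
\sigma_t:=\left((1-t)u^q+tv^q\right)^{1/q},\qquad u,v\ge0,\quad t\in[0,1],
\end{equation}
for which see \cite{BF,KLP}. The term $-\lambda\sigma_t^p$ is convex in $t$ for $\lambda\le0$, but concave for $\lambda>0$. Our new ingredient is an estimate that lets the gradient term absorb it. The argument has three steps.
\begin{itemize}
\item There is a function $w_t\in X$ such that, pointwise,
\[
\partial_t^2\sigma_t^p=p(p-q)|w_t|^p\quad\text{and}\quad\partial_t^2|\nabla\sigma_t|^p\ge \kappa\,p(p-q)|\nabla w_t|^p .
\]
\item Poincar\'e's inequality for $w_t$ then makes $E_\lambda$ convex along \eqref{sigma} when $\lambda\le\kappa\lambda_1$ (Proposition \ref{pconv}).
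\item It follows that every solution positive in $\Op$ is a global minimizer (Proposition \ref{pmin}). Here we use the test function of \cite{BF,KRU}. For a general account of convex paths and uniqueness of critical points, see \cite{BFMST}.
\end{itemize}

\subsection{Nonuniqueness for $\lambda>\kappa\lambda_1$}

The constant $\kappa$ is optimal in every domain. In the Dirichlet case, let $\mathcal P^\circ$ be the set of $u\in C^1(\overline\Omega)$ with $u>0$ in $\Omega$ and $u=0$, $\partial_\nu u<0$ on $\partial\Omega$.

\begin{theorem}\label{t2}\strut
\begin{enumerate}
\item Let $\mathbf Bu=u$ and $\kappa\lambda_1<\lambda<\lambda_1$. There is a sign-changing $a\in C(\overline\Omega)$ for which $(P_\lambda)$ has three distinct solutions $u_1\le u_2\le u_3$, all positive in $\Op$, with $u_2,u_3\in\mathcal P^\circ$.
\item Let $\lambda>\kappa\lambda_1$. Assume either that $p>2$, or that $\kappa<1$ and $\mathbf Bu=u$. There is a sign-changing $a\in C^\infty(\overline\Omega)$ with $\lambda<\lambda^*(a)$ for which $(P_\lambda)$ has at least two ground states. If $\lambda\le\lambda_1$, they are global minimizers of $I_\lambda$.
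\end{enumerate}
\end{theorem}

Together with \cite{KRU0,KRU}, these theorems give the following characterization.

\begin{corollary}\label{c2}
Fix $\Omega$, the boundary condition, $1<q<p$ and $\lambda\in\R$. The following are equivalent:
\begin{enumerate}
\item For every sign-changing $a\in C(\overline\Omega)$, at most one solution of $(P_\lambda)$ is positive in $\Op$.
\item $\lambda\le\kappa\lambda_1$.
\end{enumerate}
\end{corollary}

\begin{remark}\strut
\begin{enumerate}
\item The closest earlier result is in \cite{BT}. It gives three nontrivial solutions, two of them positive in $\Op$, when $p>2q$, $\partial\Omega$ is connected (if $N\ge2$), $\io a\phi_1^q$ is positive and suitably small, and $\lambda<\lambda_1$ is close to $\lambda_1$. See also \cite{Bo} for related problems near $\lambda_1$. With different weights, Theorem \ref{t2} reaches all $p>2$, all $q$ and all $\lambda>0$, as well as some $p<2$, and it produces distinct ground states.
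\item To prove (1) we prescribe an unstable function and read off the weight from the equation. This device comes from the counterexamples to uniqueness for $-\Delta_pu=\lambda|u|^{p-2}u+f(x)$ in \cite{DEM,FHTT}. Part (2) adapts the principle that a nonconvex functional has a linear perturbation with two global minima, see Ricceri \cite[Corollary 5.1]{R}. We give a direct proof, since our perturbation is linear only in $u^q$ and $I_\lambda$ may be unbounded below.
\end{enumerate}
\end{remark}

\subsection{Ground states for $\lambda<\lambda^*$}

The weight in Theorem \ref{t2}(2) depends on $\lambda$, and this cannot be avoided.

\begin{theorem}\label{t3}
Let $1<q<p$ and $\lambda<\lambda'<\lambda^*$. If $u$ and $u'$ are ground states of $(P_\lambda)$ and $(P_{\lambda'})$ respectively, then $u\le u'$ and $u\not\equiv u'$. The ground state is unique for all $\lambda<\lambda^*$ outside an at most countable set.
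\end{theorem}

For $p=2$ the exceptional set is empty, under both boundary conditions.

\begin{theorem}\label{t4}
Let $p=2$ and $\lambda<\lambda^*$. Then the ground state $U_+$ of $(P_\lambda)$ is unique. Moreover:
\begin{enumerate}
\item $U_+$ is the smallest solution positive in $\Op$ and the largest solution of negative energy. In particular, it is the only solution with both properties.
\item The map $\lambda\mapsto U_+(\lambda)\in X$ is continuous and increasing on $(-\infty,\lambda^*)$.
\end{enumerate}
\end{theorem}

Thus the question in \cite[Remark 3.3]{KRU} has a positive answer for $p=2$ and a negative one for $p>2$. Convexity along \eqref{sigma} fails for $\lambda>\lambda_1$, so Theorem \ref{t4} needs a different proof. It rests on the classical idea that stable solutions of convex problems are minimal, applied in the variable $u^{2-q}$ used in \cite{BPT1,BPT2}. An analogous result on stable solutions of superlinear indefinite problems is in \cite{GL}.

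\subsection*{Final remarks}

Corollary \ref{c2} covers all parameters, but one question on ground states remains. For $p<2$ we do not know whether the exceptional set in Theorem \ref{t3} can meet $(\lambda_1,\lambda^*)$ when $\kappa=1$ or $\mathbf Bu=\partial_\nu u$.

The semilinear Dirichlet problem was recently studied in \cite{DHI}. That paper describes a companion work by the same authors which addresses uniqueness and stability for $p=2$, and which we have not seen. We therefore claim no priority for the case $p=2$ of Theorem \ref{t1}, and an overlap with Theorem \ref{t4} is possible.

\medskip
Section 2 collects properties of ground states and proves Theorem \ref{t3}. Theorems \ref{t1}, \ref{t2} and \ref{t4} are proved in Sections 3, 4 and 5 respectively.

\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $X$, $\|\cdot\|_r$ is that of $L^r(\Omega)$, and $f^\pm:=\max(\pm f,0)$.
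\item $\mathcal C=\mathcal C(a):=\{u\in X:\io a|u|^q\ge0\}$ and $M=M(\lambda,a):=\inf_{\mathcal C}I_\lambda$.
\item We write $I_{\lambda,a}$ and $(P_{\lambda,a})$ when the weight varies. The infimum of the empty set is $+\infty$.
\item A family $u_\lambda$ is \textit{increasing} if $u_\lambda\le u_{\lambda'}$ and $u_\lambda\not\equiv u_{\lambda'}$ for $\lambda<\lambda'$.
\end{itemize}

\section{Ground states and their ordering}

We quote the following facts from \cite[Lemmas 2.1, 2.3 and 2.5]{KRU}.

\begin{lemma}\label{lq}
Let $\lambda<\lambda^*$ and $a^+\not\equiv0$. There is $c>0$ such that $E_\lambda(u)\ge c\|u\|^p$ on $\mathcal C$. The infimum $M$ is negative and is attained in $\Ap$. The ground states are the nonnegative functions in $\mathcal C$ attaining it, and they are positive in $\Op$.
\end{lemma}

Weights $a\le0$ will occur as auxiliary objects in Section 4. For such a weight and $\lambda<\lambda^*$ we have $M=0$. Every nontrivial solution then satisfies $E_\lambda(u)=\io au^q<0$ and has positive energy, so $0$ is the only ground state. For any weight and $\lambda<\lambda^*$, the definitions give
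\begin{align}
u\in\mathcal C,\ I_\lambda(u)<0\quad&\Longrightarrow\quad u\in\Ap,\label{o1}\\
E_\lambda(u)\ge0\quad&\Longrightarrow\quad I_\lambda(u)\ge M.\label{o2}
\end{align}

\begin{lemma}\label{lc}
Let $\lambda_n\to\lambda$ and $a_n\to a$ in $C(\overline\Omega)$, with $\lambda_n<\lambda^*(a_n)$, $\lambda<\lambda^*(a)$ and no sign condition on the weights. Let $u_n$ be a ground state of $(P_{\lambda_n,a_n})$. Then a subsequence of $u_n$ converges in $X$ to a ground state of $(P_{\lambda,a})$. In particular $M(\lambda_n,a_n)\to M(\lambda,a)$.
\end{lemma}

\begin{proof}
We have $0\le E_{\lambda_n}(u_n)=\io a_nu_n^q\le C\|u_n\|^q$. Suppose that $\|u_n\|\to\infty$ along a subsequence. Then $v_n:=u_n/\|u_n\|$ satisfies $E_{\lambda_n}(v_n)\to0$. A weak limit $v$ of $v_n$ is therefore nonzero, lies in $\mathcal C(a)$ and has $E_\lambda(v)\le0$. This contradicts $\lambda<\lambda^*(a)$.

So we may assume that $u_n\rightharpoonup u\in\mathcal C(a)$. Let $U$ be a ground state of $(P_{\lambda,a})$. For large $n$ we have $E_{\lambda_n}(U)\ge0$, so $I_{\lambda_n,a_n}(u_n)\le I_{\lambda_n,a_n}(U)$ by \eqref{o2}. Hence
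\[
M(\lambda,a)\le I_{\lambda,a}(u)\le\liminf I_{\lambda_n,a_n}(u_n)\le\limsup I_{\lambda_n,a_n}(u_n)\le M(\lambda,a).
\]
Thus $u$ is a ground state and $\|\nabla u_n\|_p\to\|\nabla u\|_p$, which gives strong convergence.
\end{proof}

The next proof is the usual comparison of minimizers through their minimum and maximum (cf.\ \cite{T}). We add a continuation argument to keep both competitors in $\Ap$.

\begin{proof}[Proof of Theorem \ref{t3}]
For $t\in(0,1]$ set $y_t:=\min(tu,u')$ and $z_t:=\max(tu,u')$. These functions depend continuously on $t$ in $X$, and
\begin{equation}\label{lat}
I_\lambda(y_t)+I_{\lambda'}(z_t)=I_\lambda(tu)+M(\lambda',a)-\frac{\lambda'-\lambda}p\io\left(z_t^p-(u')^p\right).
\end{equation}
The set $S:=\{t\in(0,1]:y_t,z_t\in\Ap\}$ is open in $(0,1]$. It contains all small $t$. Indeed, as $t\to0$ we have $z_t\to u'\in\Ap$ and, since $u'>0$ in $\Op$,
\[
t^{-q}\io ay_t^q\to\int_{\{u'>0\}}au^q\ge\io au^q>0 .
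\]
If $t\in S$, both terms on the left of \eqref{lat} are at least $M(\lambda',a)$, because $M(\lambda,a)\ge M(\lambda',a)$. So each of them is at most
\[
I_\lambda(tu)=\left(\frac{t^p}p-\frac{t^q}q\right)E_\lambda(u)<0.
\]
These bounds pass to limit points of $S$ in $(0,1]$, and \eqref{o1} shows that $S$ is closed. Hence $1\in S$. For $t=1$, \eqref{lat} now gives $\io(z_1^p-(u')^p)\le0$, that is, $u\le u'$. A nontrivial function cannot solve both problems, so $u\not\equiv u'$.

If $(P_\lambda)$ has two ground states, we can label them so that $u_1(x)<r<u_2(x)$ for some $x\in\Omega\cap\mathbb Q^N$ and $r\in\mathbb Q$. By the ordering just proved, a pair $(x,r)$ arises in this way from at most one $\lambda$. So there are at most countably many such $\lambda$.
\end{proof}

We shall also need a form of the variational sub-supersolution method (cf.\ \cite[Theorem I.2.4]{S}).

\begin{lemma}\label{lo}
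Let $v$ solve $(P_\lambda)$, and let $\mathcal K$ be either $\{y\in X:y\ge v\}$ or $\{y\in X:0\le y\le v\}$. Every local minimizer of $I_\lambda|_{\mathcal K}$ solves $(P_\lambda)$.
\end{lemma}

\begin{proof}
Let $Ty:=\max(y,v)$ in the first case and $Ty:=\min(y^+,v)$ in the second. Then $T$ is a continuous retraction of $X$ onto $\mathcal K$. Put $f(x,s):=\lambda s^{p-1}+a(x)s^{q-1}$, $F(x,s):=\int_0^sf(x,r)\,dr$ and
\[
J(y):=\frac1p\io|\nabla y|^p-\io\big(F(x,Ty)+f(x,Ty)(y-Ty)\big).
\]
This functional is $C^1$, with $J'(y)=-\Delta_py-f(x,Ty)$. At points of $\mathcal K$ we have $J=I_\lambda$ and $J'=I_\lambda'$. By convexity of $|\cdot|^p$,
\[
J(y)\ge I_\lambda(Ty)+I_\lambda'(Ty)(y-Ty).
\]
The last term is zero, because on each of the sets $\{y>Ty\}$ and $\{y<Ty\}$ the function $Ty$ agrees with one of the solutions $v$ and $0$. Therefore a local minimizer of $I_\lambda|_{\mathcal K}$ is a local minimizer of $J$ in $X$, and hence a critical point of $I_\lambda$.
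\end{proof}

\section{Uniqueness results}

We first explain where $\kappa$ comes from. Set
\[
A:=\frac{p^2(p-1)}{4(p-q)},\qquad h(\xi):=1+p(\xi-1)+A(\xi-1)^2\quad(\xi\in\R).
\]

\begin{lemma}\label{lk}\strut
\begin{enumerate}
\item $\kappa=\inf_{\xi\ne0}h(\xi)/|\xi|^p$. In the second case of \eqref{kappa}, $0<\kappa<1$.
\item If $p\le2$ then, for all $P,Z\in\R^N$,
\[
|P|^2+2P\cdot Z+\frac{p-1}{p-q}|Z|^2\ge\kappa\,|P|^{2-p}\Big|P+\frac2pZ\Big|^p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}\strut
\begin{enumerate}
\item Since $q>1$ we have $4A>p^2$, so $h>0$. Let $K(\xi):=h(\xi)/|\xi|^p$, and note that $K(1)=1$. If $p>2$, then $K\to0$ at infinity. If $p=2$, then $h(\xi)=\xi^2+(A-1)(\xi-1)^2\ge\xi^2$.

Let $p<2$. Then $K\to\infty$ at $0$ and at $\pm\infty$, and
\[
\xi h'(\xi)-ph(\xi)=(2-p)A(\xi-1)(\xi+\tau),\qquad\tau:=\frac{p^2-4(p-q)}{p(2-p)}>0.
\]
So the critical points of $K$ are $1$ and $-\tau$. Also $h(-\xi)-h(\xi)=2(2A-p)\xi$, and $2A\ge p$ is equivalent to $q\ge p(3-p)/2$. If $2A\ge p$, the minimum is attained in $(0,\infty)$ and equals $K(1)=1$. If $2A<p$, then $K(-1)<1$. The minimum then lies in $(0,1)$ and equals
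\[
K(-\tau)=\tau^{1-p}\Big(\frac{2A(1+\tau)}p-1\Big)=\tau^{1-p}\frac{p(q-1)}{(2-p)(p-q)},
\]
where we used $ph(-\tau)=-\tau h'(-\tau)$.

\item By homogeneity and continuity we may assume that $|P|=1$. With $Y:=P+\frac2pZ$, the left side equals
\[
A|Y|^2-(2A-p)\,P\cdot Y+A+1-p.
\]
This is affine in $P\cdot Y\in[-|Y|,|Y|]$, so it is at least $\min\{h(|Y|),h(-|Y|)\}\ge\kappa|Y|^p$.\qedhere
\end{enumerate}
\end{proof}

Next we compute second derivatives, for any $p>q$. Let $\sigma=\sigma_t$ be a family of functions such that $\sigma^q$ is affine in $t$. At a point where $\sigma>0$, put
\[
\theta:=\frac{\partial_t\sigma}\sigma,\qquad P:=\theta\nabla\sigma,\qquad Z:=\sigma\nabla\theta.
\]

\begin{lemma}\label{ld}
We have $\partial_t^2\sigma^p=p(p-q)\sigma^p\theta^2$. If $\nabla\sigma\ne0$ and $e:=\nabla\sigma/|\nabla\sigma|$, then
\[
\partial_t^2|\nabla\sigma|^p=p|\nabla\sigma|^{p-2}\left[(p-q)\left(|P|^2+2P\cdot Z\right)+|Z|^2+(p-2)(e\cdot Z)^2\right].
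\]
\end{lemma}

\begin{proof}
From $\partial_t^2\sigma^q=0$ we get $\partial_t^2\sigma=(1-q)\sigma\theta^2$, and the first formula follows. Moreover $\partial_t\nabla\sigma=P+Z$ and $\partial_t^2\nabla\sigma=(1-q)\theta(P+2Z)$. Hence
\[
\frac{\partial_t^2|\nabla\sigma|^p}{p|\nabla\sigma|^{p-2}}=|P+Z|^2+(p-2)\big(e\cdot(P+Z)\big)^2-(q-1)P\cdot(P+2Z).
\]
Since $P$ is parallel to $e$, we have $(e\cdot(P+Z))^2=|P|^2+2P\cdot Z+(e\cdot Z)^2$. This gives the second formula.
\end{proof}

\begin{proposition}\label{pconv}
Let $p\le2$ and $\lambda\le\kappa\lambda_1$. Let $u,v\in X$ be nonnegative, and define $\sigma_t$ by \eqref{sigma}. Then $\sigma_t\in X$, the function $t\mapsto|\nabla\sigma_t(x)|^p$ is convex on $[0,1]$ for a.e.\ $x$, and
\begin{equation}\label{conv}
E_\lambda(\sigma_t)\le(1-t)E_\lambda(u)+tE_\lambda(v)\qquad\text{for }0<t<1.
\end{equation}
If $u\not\equiv v$ and equality holds for some $t\in(0,1)$, then $\lambda=\lambda_1$ and $u,v$ are multiples of $\phi_1$.
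\end{proposition}

\begin{proof}
For $0<s<1$ define, on $\{u+v>0\}$,
\[
\theta_s:=\frac{v^q-u^q}{q\sigma_s^q},\qquad w_s:=\sigma_s|\theta_s|^{\frac2p-1}\theta_s,
\]
and let $w_s:=0$ elsewhere. Both $\sigma_s$ and $w_s$ are positively $1$-homogeneous functions of $(u,v)$. As $q>1$ and $2/p\ge1$, these functions are $C^1$ on $[0,\infty)^2\setminus\{0\}$, and hence Lipschitz. So $\sigma_s,w_s\in X$. Their gradients are given by the chain rule on $\{u+v>0\}$ and vanish a.e.\ elsewhere.

Fix $x$ with $u(x)+v(x)>0$. Discarding a null set, we assume that $\nabla u(x)=0$ if $u(x)=0$, and likewise for $v$. Then
\[
g(s):=|\nabla\sigma_s(x)|^p=\sigma_s^{p(1-q)}\left|(1-s)u^{q-1}\nabla u+sv^{q-1}\nabla v\right|^p
\]
extends continuously to $[0,1]$, with $g(0)=|\nabla u|^p$ and $g(1)=|\nabla v|^p$. Since $p>1$, we have $g\in W^{2,1}_{\rm loc}(0,1)$. We claim that for a.e.\ $s$
\begin{equation}\label{key}
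g''(s)\ge\kappa\,p(p-q)|\nabla w_s|^p,\qquad\partial_s^2\sigma_s^p=p(p-q)|w_s|^p.
\end{equation}
The equality is contained in Lemma \ref{ld}. The inequality is trivial if $\nabla u(x)=\nabla v(x)=0$. Otherwise $\nabla\sigma_s(x)$ vanishes for at most one $s$. For all other $s$, we use $(p-2)(e\cdot Z)^2\ge(p-2)|Z|^2$ and Lemmas \ref{ld} and \ref{lk}(2) to get
\[
\frac{g''(s)}{p(p-q)}\ge\kappa|\nabla\sigma_s|^{p-2}|P|^{2-p}\Big|P+\frac2pZ\Big|^p=\kappa|\theta_s|^{2-p}\Big|P+\frac2pZ\Big|^p.
\]
Since $\nabla w_s=|\theta_s|^{\frac2p-1}(P+\frac2pZ)$, this proves \eqref{key}. In particular $g$ is convex.

Let $G(t,s):=\min(t,s)-ts$. Every convex $\psi\in C[0,1]\cap W^{2,1}_{\rm loc}(0,1)$ satisfies
\[
(1-t)\psi(0)+t\psi(1)-\psi(t)=\int_0^1G(t,s)\psi''(s)\,ds.
\]
We apply this separately to $g$ and to $s\mapsto\sigma_s^p$, and integrate over $\Omega$ using Tonelli's theorem. Both double integrals are finite, and \eqref{key} yields
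\begin{multline*}
(1-t)E_\lambda(u)+tE_\lambda(v)-E_\lambda(\sigma_t)\\
\ge p(p-q)\int_0^1G(t,s)\left(\kappa\|\nabla w_s\|_p^p-\lambda\|w_s\|_p^p\right)ds.
\end{multline*}
The integrand is nonnegative because $\lambda\le\kappa\lambda_1$. This proves \eqref{conv}.

Suppose that equality holds and $u\not\equiv v$, so that $w_s\not\equiv0$. Since $\kappa>0$, for a.e.\ $s$ the function $w_s$ is a nonzero multiple of $\phi_1$. In particular $u\ne v$ a.e. Now
\[
|w_s|^p=q^{-2}(v^q-u^q)^2\sigma_s^{p-2q},
\]
and $p\le2<2q$. Comparing two such values $s\ne s'$, we find that $\sigma_s^q$ is a constant multiple of $\sigma_{s'}^q$. This is a nontrivial linear relation between $u^q$ and $v^q$. Hence $u$, $v$ and $w_s$ are multiples of one function, so $u=\alpha\phi_1$ and $v=\beta\phi_1$ with $\alpha\ne\beta$. Then
\[
E_\lambda(\sigma_t)=(\lambda_1-\lambda)\left((1-t)\alpha^q+t\beta^q\right)^{p/q}\|\phi_1\|_p^p,
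\]
which is strictly convex in $t$ unless $\lambda=\lambda_1$.
\end{proof}

Since $\io a\sigma_t^q$ is affine in $t$, inequality \eqref{conv} and its equality case also hold with $I_\lambda$ in place of $E_\lambda$.

\begin{proposition}\label{pmin}
Let $p\le2$ and $\lambda\le\kappa\lambda_1$. If $u$ solves $(P_\lambda)$ and $u>0$ in $\Op$, then $u$ is a global minimizer of $I_\lambda$, and it is the only nonnegative one.
\end{proposition}

\begin{proof}
To prove minimality it suffices to compare $u$ with bounded nonnegative $v\in X$. For $\ep>0$ set
\begin{align*}
R_\ep&:=|\nabla u|^{p-2}\nabla u\cdot\nabla\frac{v^q}{(u+\ep)^{q-1}}\\
&=q\Big(\frac v{u+\ep}\Big)^{q-1}|\nabla u|^{p-2}\nabla u\cdot\nabla v-(q-1)\Big(\frac v{u+\ep}\Big)^q|\nabla u|^p.
\end{align*}
Young's inequality gives the Picone inequality of \cite{BF}, namely $R_\ep\le|\nabla u|^{p-q}|\nabla v|^q$, and the right side is integrable. As $\ep\to0$, $R_\ep$ converges a.e.\ to a function $R$. This function vanishes on $\{u=0\}$ and is given by the same formula with $\ep=0$ on $\{u>0\}$. We test $(P_\lambda)$ with $v^q(u+\ep)^{1-q}\in X$. Fatou's lemma and dominated convergence give
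\begin{equation}\label{pic}
\io R\ge\lambda\io u^{p-q}v^q+\int_{\{u>0\}}av^q\ge\lambda\io u^{p-q}v^q+\io av^q,
\end{equation}
where the last step uses $a\le0$ on $\{u=0\}$.

On $\{u>0\}$, the derivative of the convex function $t\mapsto|\nabla\sigma_t|^p$ at $t=0$ is $\frac pq(R-|\nabla u|^p)$. Therefore
\[
|\nabla\sigma_t|^p-|\nabla u|^p\ge t\,\frac pq\left(R-|\nabla u|^p\right),
\]
and this holds trivially a.e.\ on $\{u=0\}$. Also $\frac d{dt}\io\sigma_t^p\big|_{t=0}=\frac pq\io u^{p-q}(v^q-u^q)$. By Proposition \ref{pconv},
\begin{align*}
I_\lambda(v)-I_\lambda(u)&\ge\liminf_{t\to0^+}\frac{I_\lambda(\sigma_t)-I_\lambda(u)}t\\
&\ge\frac1q\io\left(R-\lambda u^{p-q}v^q-av^q\right)-\frac1q\Big(E_\lambda(u)-\io au^q\Big).
\end{align*}
The first term is nonnegative by \eqref{pic}, and the second is zero. So $u$ is a global minimizer.

If $v\ge0$ were a different global minimizer, equality would hold in \eqref{conv}. Then $\lambda=\lambda_1$ and $u$ would be a positive multiple of $\phi_1$. The equation would force $a\equiv0$, a contradiction.
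\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The assumptions imply $\lambda<\lambda^*$. By Lemma \ref{lq}, ground states exist and are positive in $\Op$. Proposition \ref{pmin} gives their uniqueness, together with (1) and (2). Assertion (3) follows from uniqueness, Lemma \ref{lc} and Theorem \ref{t3}.

Finally, let $\lambda=\kappa\lambda_1=\lambda_1$, let $u$ be a solution positive in $\Op$, and set $z:=(u^q+\phi_1^q)^{1/q}$. Applying \eqref{conv} to $(1-t)^{-1/q}u$ and $t^{-1/q}\phi_1$, we get $E_{\lambda_1}(z)\le(1-t)^{1-p/q}E_{\lambda_1}(u)$. Letting $t\to0$ gives
\[
I_{\lambda_1}(z)\le I_{\lambda_1}(u)-\frac1q\io a\phi_1^q.
\]
By Proposition \ref{pmin} we have $I_{\lambda_1}(z)>I_{\lambda_1}(u)$. Hence $\io a\phi_1^q<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first assertion is immediate from Theorem \ref{t1}. A nontrivial solution $u$ satisfies $\io au^q=E_\lambda(u)>0$, because $\lambda\le\lambda_1$ and no positive multiple of $\phi_1$ solves $(P_{\lambda_1})$. So $u\not\equiv0$ in $\Op$. If $\Op$ is connected, the strong maximum principle \cite{V} gives $u>0$ in $\Op$, and Theorem \ref{t1} applies.
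\end{proof}

\section{Nonuniqueness results}

The next lemma shows that convexity along \eqref{sigma} is lost beyond $\kappa\lambda_1$. The functions in it are chosen so that $P+\frac2pZ$ is close to $\xi P$, where $\xi$ is almost optimal in Lemma \ref{lk}(1).

\begin{lemma}\label{lnc}
Let $0\le w\in X\cap L^\infty(\Omega)$ satisfy $\kappa\|\nabla w\|_p^p<\lambda\|w\|_p^p$. There are $\xi\ne0$, $\delta\in(0,\|w\|_\infty)$ and a bounded function $\theta\ge0$ with the following property. If $f\in C^1([0,\infty))$ satisfies
\begin{equation}\label{f}
f\ge0,\qquad f(0)=0,\qquad f(s)=s^{1/\xi}\ \text{ for }s\ge\delta,
\end{equation}
then $\sigma_t:=f(w)(1+qt\theta)^{1/q}$ is a $C^1$ curve in $X$ for small $|t|$, the function $t\mapsto E_\lambda(\sigma_t)$ is $C^2$ there, and $\frac{d^2}{dt^2}E_\lambda(\sigma_t)\big|_{t=0}<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lk}(1) there is $\xi\ne0$ such that
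\begin{equation}\label{xi}
\frac{h(\xi)}{|\xi|^{p}}\|\nabla w\|_p^p-\lambda\|w\|_p^p<0.
\end{equation}
Let $\beta:=\frac p2(1-\frac1\xi)$. On $\{w>\delta\}$ set
\[
\eta:=1-\frac\delta w,\qquad\theta:=w^\beta\eta,\qquad\zeta:=\xi(\beta\eta+1-\eta),
\]
and let $\theta:=0$ on $\{w\le\delta\}$. On the latter set $\sigma_t$ does not depend on $t$. On the former, $\sigma_t=\Phi(t,w)$, where $\Phi(t,s)$ is smooth and $\partial_s\Phi\ne0$ for small $|t|$ and $\delta\le s\le\|w\|_\infty$. This gives the stated regularity and allows differentiation under the integral sign.

We apply Lemma \ref{ld} at $t=0$ on $\{w>\delta\}$. There $\sigma_0=w^{1/\xi}$, $P=\eta w^\beta\nabla\sigma_0$ and $Z=\zeta w^\beta\nabla\sigma_0$. By the choice of $\beta$,
\[
w^{2\beta}|\nabla\sigma_0|^p=|\xi|^{-p}|\nabla w|^p,\qquad w^{2\beta}\sigma_0^p=w^p.
\]
At points where $\nabla w=0$ we have $\nabla\sigma_t=0$ for all $t$. Therefore
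\[
\frac{\frac{d^2}{dt^2}E_\lambda(\sigma_t)\big|_{t=0}}{p(p-q)}=\int_{\{w>\delta\}}\left[\Big(\eta^2+2\eta\zeta+\frac{p-1}{p-q}\zeta^2\Big)\frac{|\nabla w|^p}{|\xi|^p}-\lambda\eta^2w^p\right].
\]
As $\delta\to0$, we have $\eta\to1$ and $\zeta\to\frac p2(\xi-1)$ boundedly on $\{w>0\}$. So the right side tends to the left side of \eqref{xi}, and it is negative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(1)]
We apply Lemma \ref{lnc} with $w=\phi_1$. We choose $f$ satisfying \eqref{f} such that $g:=|f'|^{p-2}f'$ is $C^1$, $f>0$ on $(0,\infty)$, $f(s)=s$ near $0$, and $f$ is constant on $[\delta/3,2\delta/3]$.

To see that this is possible, construct $g$ first. It is prescribed on $[\delta,\infty)$. Extend it to the left with a cutoff, so that $g=0$ on $[\delta/3,2\delta/3]$ and $\int_{2\delta/3}^\delta|f'|<\delta^{1/\xi}$. This determines a positive $f$ on $[\delta/3,\infty)$. On $[0,\delta/3]$ take $g\ge0$, equal to $1$ near $0$ and to $0$ near $\delta/3$, with $\int_0^{\delta/3}g^{1/(p-1)}=f(\delta/3)$.

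Set $u_2:=f(\phi_1)$. Since $\phi_1\in\mathcal P^\circ$, also $u_2\in\mathcal P^\circ$. We have $|\nabla u_2|^{p-2}\nabla u_2=g(\phi_1)|\nabla\phi_1|^{p-2}\nabla\phi_1$, so in the weak sense
\[
-\Delta_pu_2=\lambda_1g(\phi_1)\phi_1^{p-1}-g'(\phi_1)|\nabla\phi_1|^p,
\]
and the right side is continuous. Define
\[
a:=u_2^{1-q}\left(-\Delta_pu_2-\lambda u_2^{p-1}\right).
\]
Near $\partial\Omega$ we have $a=(\lambda_1-\lambda)\phi_1^{p-q}$, so $a\in C(\overline\Omega)$ and $a^+\not\equiv0$. On the nonempty set $\{\delta/3<\phi_1<2\delta/3\}$ we have $a=-\lambda u_2^{p-q}<0$. Thus $a$ changes sign and $u_2$ solves $(P_\lambda)$.

The function $t\mapsto I_\lambda(\sigma_t)$ has zero derivative at $t=0$, because $\sigma_0=u_2$ is a solution. Its second derivative there is negative, because $\io a\sigma_t^q$ is affine in $t$. So $I_\lambda(\sigma_t)<I_\lambda(u_2)$ for small $t\ne0$. Note that $\sigma_t\ge u_2$ for $t>0$, and $0\le\sigma_t\le u_2$ for $t<0$.

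Since $\lambda<\lambda_1$, the functional $I_\lambda$ is coercive. It has a minimizer $u_1$ over $\{0\le y\le u_2\}$ and a minimizer $u_3$ over $\{y\ge u_2\}$. Both have smaller energy than $u_2$, and both are solutions by Lemma \ref{lo}. From $u_3\ge u_2$ we get $u_3\in\mathcal P^\circ$.

Suppose that $u_1$ vanishes at a point of $\Op$. By \cite{V} it vanishes in a ball $B\Subset\Op$. Take a nontrivial $0\le\varphi\in C_c^\infty(B)$. For small $t>0$ we have $u_1+t\varphi\le u_2$ and $I_\lambda(u_1+t\varphi)=I_\lambda(u_1)+I_\lambda(t\varphi)<I_\lambda(u_1)$. This contradicts minimality, so $u_1>0$ in $\Op$.
\end{proof}

We turn to ground states. Given $0\le\chi\in C^\infty(\overline\Omega)$, set
\[
X_\chi:=\{u\in X:\chi u=0\},\qquad\mu(\chi):=\inf\left\{\|\nabla u\|_p^p:u\in X_\chi,\ \|u\|_p=1\right\}.
\]

\begin{lemma}\label{lpen}
If $\lambda<\mu(\chi)$ and $k>0$, then $\lambda<\lambda^*(k-n\chi)$ for all large $n$.
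\end{lemma}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are $u_n\in X$ with $\|u_n\|_p=1$, $\|\nabla u_n\|_p^p\le\lambda+1/n$ and $n\io\chi|u_n|^q\le k\io|u_n|^q$. A weak limit $u$ lies in $X_\chi$ and satisfies $\|u\|_p=1$ and $\|\nabla u\|_p^p\le\lambda$. This contradicts $\lambda<\mu(\chi)$.
\end{proof}

\begin{proposition}\label{ptwo}
Assume that $\chi\not\equiv0$, $\mu(\chi)<\infty$ and $\kappa\mu(\chi)<\lambda<\mu(\chi)$. Then there are a polynomial $b$ and $n>0$ such that $a:=b-n\chi$ changes sign, $\lambda<\lambda^*(a)$, and $(P_{\lambda,a})$ has at least two ground states.
\end{proposition}

\begin{proof}
Taking absolute values and truncating, we find a bounded $0\le w\in X_\chi$ with $\kappa\|\nabla w\|_p^p<\lambda\|w\|_p^p$. Let $\sigma_t$ be given by Lemma \ref{lnc}. For a small $t>0$, the functions $z:=\sigma_0$ and $z_\pm:=\sigma_{\pm t}$ belong to $X_\chi$ and satisfy
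\begin{equation}\label{gap}
z^q=\frac{z_+^q+z_-^q}2,\qquad E_\lambda(z)>\overline E:=\frac{E_\lambda(z_+)+E_\lambda(z_-)}2.
\end{equation}
Since $\lambda<\mu(\chi)$, we have $E_\lambda(z_\pm)\ge0$. By \eqref{o2}, every weight $a$ with $\lambda<\lambda^*(a)$ satisfies
\begin{equation}\label{Mup}
M(\lambda,a)\le\frac{I_{\lambda,a}(z_+)+I_{\lambda,a}(z_-)}2=\frac{\overline E}p-\frac1q\io az^q.
\end{equation}

For an integer $k\ge1$, let $\mathcal B_k$ be the set of polynomials $b$ of degree at most $k$ with $|b|\le k$ in $\Omega$. It is a compact convex subset of $C(\overline\Omega)$. By Lemma \ref{lpen} there is $n_k$ such that $\lambda<\lambda^*(k-n_k\chi)$ and $n_k\max\chi>k$. Since $\lambda^*$ is nonincreasing in the weight, for every $b\in\mathcal B_k$ the weight $b-n_k\chi$ satisfies $\lambda<\lambda^*(b-n_k\chi)$. It is also negative somewhere. If it has two ground states, it is positive somewhere as well, and we are done. So assume that each of these weights has exactly one ground state.

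By Lemma \ref{lc}, the function
\[
b\mapsto M(\lambda,b-n_k\chi)+\frac1q\io bz^q
\]
is continuous on $\mathcal B_k$. Let $b_k$ be a maximum point, let $a_k:=b_k-n_k\chi$, and let $U_k$ be the ground state for $a_k$. Given $b\in\mathcal B_k$ and $s\in(0,1)$, let $V_s$ be the ground state for $a_{k,s}:=a_k+s(b-b_k)$. The maximality of $b_k$, followed by \eqref{o2}, gives
\begin{align*}
M(\lambda,a_{k,s})+\frac sq\io(b-b_k)z^q&\le M(\lambda,a_k)\le I_{\lambda,a_k}(V_s)\\
&=M(\lambda,a_{k,s})+\frac sq\io(b-b_k)V_s^q.
\end{align*}
By Lemma \ref{lc} and the assumed uniqueness, $V_s\to U_k$ as $s\to0$. Using also $\chi z=0$, we obtain
\[
\io b(z^q-U_k^q)\le\io b_k(z^q-U_k^q)\le\io a_k(z^q-U_k^q).
\]
Together with \eqref{Mup} for $a=a_k$, this yields
\begin{equation}\label{dual}
\frac1pE_\lambda(U_k)+\frac1q\io b(z^q-U_k^q)\le\frac{\overline E}p\qquad\text{for all }b\in\mathcal B_k.
\end{equation}

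Since $E_\lambda(U_k)\ge0$, the choice $b=-1$ shows that $E_\lambda(U_k)$ and $\|U_k\|_q$ are bounded. By the interpolation inequality $\|u\|_p^p\le\ep\|\nabla u\|_p^p+C_\ep\|u\|_q^p$, the sequence $U_k$ is bounded in $X$. Let $U$ be a weak limit point. Passing to the limit, we see that \eqref{dual} holds with $U$ in place of $U_k$ for \textit{every} polynomial $b$. This forces $\io b(z^q-U^q)=0$ for all polynomials $b$, so $U=z$. The choice $b=0$ now gives $E_\lambda(z)\le\overline E$, which contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(2)]
The last assertion follows from \eqref{o2}. So it suffices to find $\chi$ as in Proposition \ref{ptwo}.

If $p>2$, then $\kappa=0$. We take $\chi$ vanishing exactly on a closed ball in $\Omega$, so small that its first Dirichlet eigenvalue, which is $\mu(\chi)$, exceeds $\lambda$.

Let now $0<\kappa<1$ and $X=W_0^{1,p}(\Omega)$. We extend functions by zero outside $\Omega$. Let $[r_0,r_1]$ be the projection of $\overline\Omega$ on the $x_1$-axis. For $r\in[r_0,r_1)$, let $\chi_r\ge0$ be smooth and vanish exactly on $\{x_1\ge r\}$, and write $\mu(r):=\mu(\chi_r)$. This function is finite and nondecreasing, and $\mu(r_0)=\lambda_1$. Poincar\'e's inequality in the variable $x_1$ gives $\mu(r)\ge(r_1-r)^{-p}$.

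We claim that $\mu$ is continuous. Left continuity follows by taking weak limits of minimizers. For right continuity, let $u\in X_{\chi_r}$ and $\eta_\ep:=\min\{1,(x_1-r-\ep)^+/\ep\}$. Then $\eta_\ep u\in X_{\chi_{r+\ep}}$. Moreover $\eta_\ep u\to u$ in $X$ as $\ep\to0$, because
\[
\ep^{-p}\int_{\{r<x_1<r+2\ep\}}|u|^p\le2^p\int_{\{r<x_1<r+2\ep\}}|\nabla u|^p\to0.
\]
This proves the claim. Since $\max(\lambda,\lambda_1)<\lambda/\kappa$, there is $r>r_0$ with $\max(\lambda,\lambda_1)<\mu(r)<\lambda/\kappa$. We take $\chi=\chi_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Assume (2). If $p\le2$, Theorem \ref{t1} gives (1). If $p>2$, then $\lambda\le0$, and (1) is proved in \cite{KRU0,KRU}, except for the Neumann problem with $\lambda=0$ and $\io a\ge0$. In that case no solution $u$ is positive in $\Op$. Indeed, such a $u$ would be nonconstant, and testing with $(u+\ep)^{1-q}$ and letting $\ep\to0$ would give $\io a\le\int_{\{u>0\}}a<0$.

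Assume now that $\lambda>\kappa\lambda_1$. If $\lambda\le\lambda_1$, then $\kappa<1$ and $\mathbf Bu=u$. So (1) fails by Theorem \ref{t2}(2) and Lemma \ref{lq}. If $\lambda>\lambda_1$, take $x_0\in\Omega$ and $a:=1-n|x-x_0|^2$. For large $n$ this weight changes sign, and $\lambda_1<\lambda<\lambda^*(a)$ by Lemma \ref{lpen}. Then \cite[Theorem 1.4]{KRU} provides two solutions positive in $\Op$.
\end{proof}

\section{The semilinear case}

In this section $p=2$ and $\gamma:=2-q\in(0,1)$. Let $u$ be a solution, and let $\psi\in X$ satisfy $0\le\psi\le u$. The function $t\mapsto I_\lambda(u+t\psi)$ is $C^2$ on $(-1,1)$, and its second derivative at $0$ is
\[
Q_u(\psi):=E_\lambda(\psi)-(q-1)\int_{\{u>0\}}au^{q-2}\psi^2.
\]
We call $u$ \textit{stable} if $Q_u(\psi)\ge0$ for all such $\psi$. In the next statement both solutions may have dead cores.

\begin{proposition}\label{pst}
Let $u$ and $v$ solve $(P_\lambda)$. If $u$ is stable and $v>0$ in $\Op$, then $u\le v$.
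\end{proposition}

\begin{proof}
Let $D:=\{x\in\Omega:u(x)>0\}$, $r:=v/u\in C^1(D)$ and $\ell(s):=s^{q-1}-s$. All level sets of $r$ below are subsets of $D$. Take $\ep\in(0,1)$ so small that $\ell$ increases on $[0,\ep]$, and define on $D$
\[
r_\ep:=\min\{1,\max\{r,\ep\}\},\qquad \Theta:=1-r_\ep^\gamma,\qquad H:=r_\ep^{\gamma-1}\Theta.
\]
Then $\ell(r_\ep)H=\Theta^2$. We extend $u\Theta$, $u\Theta^2$, $uH$ and $vH$ by zero outside $D$. They are Lipschitz, positively $1$-homogeneous functions of $(u,v)$, so they belong to $X$.

Testing the equation for $u$ with $u\Theta^2$, we get
\[
Q_u(u\Theta)=\int_Du^2|\nabla \Theta|^2+\gamma\int_Dau^q\Theta^2.
\]
Next we test the equation for $v$ with $uH$ and the equation for $u$ with $vH$. Subtracting gives
\[
\int_Du^2\nabla r\cdot\nabla H=\int_Dau^q\ell(r)H.
\]
On $\{\ep<r<1\}$ we compute
\[
|\nabla \Theta|^2+\gamma\nabla r\cdot\nabla H=-\gamma(1-\gamma)r^{\gamma-2}(1-r^\gamma)|\nabla r|^2,
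\]
and the left side vanishes a.e.\ in the rest of $D$. Moreover $\Theta^2-\ell(r)H$ vanishes on $\{r\ge\ep\}$ and takes values in $[0,1]$ on $\{r<\ep\}$. Hence $Q_u(u\Theta)\ge0$ implies
\[
(1-\gamma)\int_{\{\ep<r<1\}}u^2r^{\gamma-2}(1-r^\gamma)|\nabla r|^2\le\int_{\{r<\ep\}}a^+u^q.
\]
Since $v>0$ in $\Op$, the right side tends to $0$ as $\ep\to0$. So $\nabla r=0$ on $\{0<r<1\}$, and $\min(r,1)$ is constant on each component of $D$.

Suppose that $v=cu$ with $0\le c<1$ on a component $\omega$ of $D$. If $c=0$, then $a\le0$ in $\omega$. If $c>0$, the two equations give $\ell(c)au^{q-1}=0$ in $\omega$, so $a=0$ there. Let $\psi$ equal $u$ in $\omega$ and $0$ elsewhere. Then $\psi\in X$, and testing the equation for $u$ with $\psi$ gives
\[
0\le Q_u(\psi)=\gamma\int_\omega au^q.
\]
So $a\equiv0$ in $\omega$ in both cases. In particular $\omega\ne\Omega$, and $-\Delta u=\lambda u$ in $\omega$. Choose a ball in $\omega$ that touches $\partial\omega$ at a point $x_0\in\Omega$. Then $u(x_0)=0$, and Hopf's lemma gives $\nabla u(x_0)\ne0$. This is impossible at an interior minimum of $u$. Therefore $r\ge1$ in $D$.
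\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $u$ be a solution of negative energy. Since $I_\lambda(u)=(\frac12-\frac1q)\io au^q$, we have $u\in\Ap$. By Lemma \ref{lq}, $I_\lambda$ is coercive on the weakly closed set $\{y\in\mathcal C:y\ge u\}$, so it has a minimizer $z$ there. As $I_\lambda(z)\le I_\lambda(u)<0$, \eqref{o1} shows that $z$ lies in the open set $\Ap$. Thus $z$ is a local minimizer of $I_\lambda$ on $\{y\in X:y\ge u\}$, and it is a solution by Lemma \ref{lo}.

If $0\le\psi\le z$, the function $t\mapsto I_\lambda(z+t\psi)$ has zero derivative at $t=0$ and is at least $I_\lambda(z)$ for small $t>0$. Hence $z$ is stable. Proposition \ref{pst} now gives $u\le z\le v$ for every solution $v$ positive in $\Op$.

We have shown that every solution of negative energy lies below every solution positive in $\Op$. By Lemma \ref{lq}, ground states exist and belong to both classes. This proves uniqueness and (1). Assertion (2) follows from Lemma \ref{lc} and Theorem \ref{t3}.
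\end{proof}

\end{document}
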